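# Multiband gravitational-wave searches for ultralight bosons around old black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational-wave detectors in space and on the ground can search for ultralight bosons together: LISA locates a binary black hole, and Cosmic Explorer looks for continuous waves from a boson cloud around one component. This strategy has so far been charted for scalar clouds at most $5\times10^4$ yr old, far younger than real binaries, and a null result constrains the boson only jointly with the unknown age and birth spin. We remove the age restriction for vector bosons. We first derive the luminosity of the dominant vector cloud, $P=\frac{128}{5}\alpha^{10}(M_c/M)^2(1-\frac{55\pi}{16}\alpha+\dots)$, whose leading coefficient had analytic estimates ranging from 6.4 to 60. We then bound the total loss to all Bohr resonances and ionization channels, at first order in the tide, and find it negligible until the orbital frequency reaches $\mu\alpha^2/25$. As a result, typical Galactic LISA binaries with circular, spin-aligned orbits have a window of boson masses that is detectable for every age from 0.1 Myr to 13.8 Gyr and every birth spin above 0.1. For hosts of $10$–$30\,M_\odot$ at 8 kpc, these windows lie between $68$ and $167\times10^{-15}$ eV.

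## I. Introduction

An ultralight boson can draw angular momentum from a spinning black hole (BH) and form a cloud that emits continuous gravitational waves (CWs) [1,2]. Ng, Isi, Haster and Vitale [3] proposed a multiband search for such clouds. LISA would find a binary BH, and Cosmic Explorer (CE) would use its position and orbit in a directed CW search. They studied scalar clouds in extragalactic binaries, with cloud ages up to 50 kyr.

The main obstacle, which Ref. [3] identifies, is that binaries are typically Myr to Gyr old. A cloud lasts that long only if it is weakly bound, but the hyperfine tidal resonance [4] destroys weakly bound scalar clouds before LISA sees the binary. The outlook has since worsened, because self-gravity also depletes scalar clouds [5,6]. The dominant vector cloud escapes this last effect [7,8].

In this paper, we show that multibanding can reach vector clouds as old as the Universe. This requires two new results. The first is the luminosity at weak coupling. Writing it as $C\alpha^{10}(M_c/M)^2$, Ref. [2] found $C=6.4$ in flat space and $C\approx60$ with a partial account of the BH background, while current waveform models use a fitted value of about 16.6 [7,9]. We compute the exact limit and its first correction. The second is a bound on the tidal loss accumulated over the entire inspiral.

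Several ingredients are due to others. Reference [3] anticipated an extension to vectors without developing it. The robustness of the vector ground state to level mixing is discussed in Refs. [2,7]. Its resonances and ionization have been computed channel by channel [10,12], with the methods of Refs. [10,11]. That a binary can be born past its early resonances was noted in Refs. [13,14]. Directed vector searches have targeted Cygnus X-1 [15], and two-band observations of Galactic binaries have been proposed for neutron stars [16]. A different multiband test, based on the inspiral phase, appears in Ref. [17].

We derive the luminosity and the tidal bound in Sec. II, and describe the observation in Sec. III. We chart the detectable parameters in Sec. IV, interpret the outcomes in Sec. V, and conclude in Sec. VI. We set $G=c=\hbar=1$.

## II. Clouds in binaries

We consider a real, minimally coupled vector of mass $\mu$ around a BH of mass $M$, with $\alpha=\mu M\ll1$. The companion has mass $qM$, with $q\le0.9$. The orbit is quasicircular with angular frequency $\Omega$, the spins are parallel or antiparallel to its axis, and the system evolves in vacuum. Our Galactic targets have $0.01\lesssim\alpha\lesssim0.028$.

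### A. Cloud formation

The fastest-growing level, $|n\ell jm\rangle=|1011\rangle$, is a hydrogenic $1s$ orbital with circular polarization $\mathbf e=(\hat{\mathbf x}+i\hat{\mathbf y})/\sqrt2$. For BH spin $\chi$, its occupation grows at the rate $4(\chi-4\alpha)\alpha^7/M$ [2,18]. A BH born with spin $\chi_i$ therefore spins down to $4\alpha$. The initial cloud mass and formation time are

$$M_c^0=\alpha\,\Delta\chi\,M,\qquad t_{\rm sat}\approx\frac{45M}{\alpha^7\Delta\chi},\qquad \Delta\chi=\chi_i-4\alpha. \tag{1}$$

For our targets $t_{\rm sat}<0.1$ Myr.

No other level intervenes. After saturation, $|2122\rangle$ grows at the rate $\alpha^{12}/(54M)$ [18]. For the masses and ages in Table I, this gives at most about one of the roughly 170 $e$-folds that it needs. Populating it through self-gravity would take more than $10^3$ annihilation times [7].

### B. Gravitational-wave emission

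The cloud radiates at frequency and wavenumber $\omega=k=2\mu$. This wavelength is much shorter than the cloud, so only the nonanalytic behavior of the source at the BH contributes. The emission comes from $r\sim1/\mu$, where the potential $\Phi=-M/r$ is $O(\alpha)$ and the cloud is almost uniform:

$$A_i=a_i\,(1-\mu^2Mr+\dots)\,e^{-i\mu t}+{\rm c.c.},\qquad \mathbf a\propto\mathbf e,\qquad |\mathbf a|^2=\frac{M_c\,\mu\,\alpha^3}{2\pi}. \tag{2}$$

A uniform source cannot radiate, so we need every term linear in $M$. The region $r\sim M$ and the saturated spin enter at relative order $\alpha^2$.

Take lapse $1+\Phi$ and spatial metric $(1-2\Phi)(e^h)_{ij}$, with $h_{ij}$ traceless. The terms of the Einstein–Proca Lagrangian that determine the transverse-traceless (TT) field at this order are

$$\begin{aligned}\mathcal L={}&\frac{1}{64\pi}\left[(1-4\Phi)\dot h_{ij}\dot h_{ij}-\partial_kh_{ij}\partial_kh_{ij}\right]+\frac12\left[\mu^2A_0^2-(\nabla\times\mathbf A)^2\right]\\&+\frac12(\delta_{ij}-h_{ij})\left[(1-2\Phi)E_iE_j-\mu^2A_iA_j\right],\end{aligned}\tag{3}$$

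where $E_i=\dot A_i-\partial_iA_0$. The potential cancels from the gradient term up to a total derivative. The magnetic field and $A_0$ are already $O(\Phi)$, so their couplings to the metric can be dropped. The BH, being at rest, does not couple directly to $h_{ij}$. Varying $h_{ij}$ gives

$$\ddot h_{ij}-\nabla^2h_{ij}=\left[16\pi S_{ij}+4\Phi\ddot h_{ij}\right]^{\rm TT},\qquad S_{ij}=\mu^2A_iA_j-(1-2\Phi)E_iE_j. \tag{4}$$

At zeroth order in $\Phi$, the oscillating stress is $S^{(0)}_{ij}=2\mu^2a_ia_je^{-2i\mu t}$. Since $\mathbf e\cdot\mathbf e=0$, neither the density nor the pressure oscillates. The stress drives a uniform, nonradiative metric oscillation, $\ddot h^{(0)}_{ij}=16\pi S^{(0)}_{ij}$.

At first order there are three sources. Each is a multiple of $\tilde\Phi S^{(0)}_{ij}$, where $\tilde\Phi=-4\pi M/k^2$.

1. The cusp $-\mu^2Mr$ in Eq. (2) has Fourier transform $-2\mu^2\tilde\Phi/k^2=-\tilde\Phi/2$. It enters twice and contributes $-1$. The accompanying $\partial_iA_0$ is removed by the TT projection.
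2. The factor $1-2\Phi$ multiplies the electric half of the stress and contributes $-1$.
3. The term $4\Phi\ddot h^{(0)}_{ij}$ scatters the uniform oscillation off the BH and contributes $+4$.

The total source has amplitude $\tilde S_{ij}=4\mu^2\tilde\Phi\,a_ia_j=-4\pi M a_ia_j$. The power per solid angle is $(\omega^2/\pi)|\tilde S^{\rm TT}_{ij}|^2$ [19], and $|(e_ie_j)^{\rm TT}|^2$ integrates over the sphere to $8\pi/5$. Hence

$$P=\frac{512\pi^2}{5}\mu^2M^2|\mathbf a|^4=\frac{128}{5}\,\alpha^{10}\left(\frac{M_c}{M}\right)^2. \tag{5}$$

Keeping only the first source gives $32/5$, the flat-space value of Ref. [2].

In the Appendix we recover Eq. (5) in a different gauge and extend it by one order:

$$P=\frac{128}{5}\,\alpha^{10}\left(\frac{M_c}{M}\right)^2\left(1-\frac{55\pi}{16}\alpha+\dots\right). \tag{6}$$

The correction is already $-11\%$ at $\alpha=0.01$. Numerical results at $\alpha\gtrsim0.05$ should therefore fall well below 25.6, as do the fit of 16.6 and the value 14.2 at $\alpha=0.1$ [7,9]. A closer comparison would need the next order. We use Eq. (5) below, which is conservative because slower annihilation makes an old cloud louder.

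With the usual CW amplitude, $P=\omega^2D^2h_0^2/10$ at distance $D$. Solving $\dot M_c=-P$ for a cloud of age $T$ gives

$$h_0=\frac{8\alpha^4M_c}{D}=\frac{5M^2}{16\,\alpha^6D\,(T+\tau)},\qquad \tau=\frac{5M}{128\,\alpha^{11}\Delta\chi}. \tag{7}$$

### C. Depletion by the companion

*Hyperfine resonances.* The ground state has no fine-structure partner, and its hyperfine resonance lies at $M\Omega=\frac83\chi\alpha^6$ [18]. For our targets this is at most $1.4\times10^{-9}$, and about ten times lower once the spin has saturated. The time to merger is at least $0.0246\,M(M\Omega)^{-8/3}$. A binary with $M\ge10M_\odot$ that merges within 14 Gyr of its birth was therefore born with $M\Omega_0>1.45\times10^{-9}$. It never crosses this resonance.

*Bohr resonances and ionization.* The first quadrupolar resonance is at $\Omega=2\mu\alpha^2/9$. Higher multipoles act earlier, however, and they have billions of orbits in which to do so. We must bound their sum. As in Refs. [10–13], we work to first order in the companion's Newtonian potential, which acts on the orbital and leaves the polarization alone.

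Measure lengths in units of $1/(\mu\alpha)$ and frequencies in units of $\mu\alpha^2$. The orbital frequency $x$ and separation $R$ then obey

$$x=\frac{M\Omega}{\alpha^3},\qquad R=(1+q)^{1/3}x^{-2/3},\qquad \dot x=\frac{96}{5}\frac{q\,\alpha^5x^{11/3}}{(1+q)^{1/3}}. \tag{8}$$

The transitions below take energy from the orbit and speed up the sweep, so neglecting their backreaction overestimates the loss. Suppose that $x\le1/25$. Then $R\ge25^{2/3}$ and $xR<0.431$.

The tidal multipole $(\ell,g)$ has radial profile $r_<^\ell/r_>^{\ell+1}$, where $r_<$ and $r_>$ are the lesser and greater of $r$ and $R$. It takes the ground state to angular momentum $\ell$ and energy $gx-\frac12$, with $g\le\ell$. No state of that $\ell$ lies below $-1/[2(\ell+1)^2]$, so

$$u\equiv2\ell x\ge1-(\ell+1)^{-2}.$$

This forces $\ell\ge10$, and hence $u>0.99$.

Consider first a final continuum state, of momentum $p\le\sqrt{u-1}$. Its energy-normalized radial function is $c_\ell r^\ell\xi(r)$, with $\xi(0)=1$ and

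$$c_\ell^2(p)=\frac{4^{\ell+1}\prod_{s=1}^{\ell}(1+s^2p^2)}{[(2\ell+1)!]^2\,(1-e^{-2\pi/p})}. \tag{9}$$

The radial equation is $\xi''+(2\ell+2)\xi'/r+Q\xi=0$, with $Q=p^2+2/r$. It implies that $\xi^2+\xi'^2/Q$ is nonincreasing, so $|\xi|\le1$.

Equation (9) increases with $p$, so we may replace $p$ by $\kappa$, defined by $\kappa^2=\max(u-1,\,0.04)$. Euler's product for $\sinh(\pi/\kappa)$ and the inequality $(2\ell-1)!!\ge(2\ell/e)^\ell$ then give

$$c_\ell^2\le\frac{2\kappa\,e^{\pi/\kappa}}{\pi(2\ell+1)^2}\left(\frac{e\kappa}{2\ell}\right)^{2\ell}. \tag{10}$$

Let $I_\ell$ be the radial matrix element with the ground state $2e^{-r}$. For $r<R$ we use $e^{-r}\le e^{-R}(R/r)^R$, and for $r>R$ we integrate directly. Since $\ell>R$,

$$|I_\ell|\le2c_\ell R^\ell e^{-R}\left[\frac{R^2}{2\ell+3-R}+1+R\right]\le2Bc_\ell R^\ell. \tag{11}$$

Here $B=3.51\times10^{-3}$ bounds $(1+2R)e^{-R}$ for $R\ge25^{2/3}$. The golden rule and $\sum_g|Y_{\ell g}|^2=(2\ell+1)/4\pi$ bound the rate summed over $g$ by $2\pi q^2\max|I_\ell|^2/(2\ell+1)$. Therefore

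$$\Gamma_\ell\le\frac{16q^2B^2}{(2\ell+1)^3}\;\kappa\,e^{\pi/\kappa}\left(\frac{1.172\,\kappa}{u}\right)^{u/x}. \tag{12}$$

Bound final states are covered by the same expression. Their radial functions are at most $n^{-3/2}c_\ell(0)r^\ell$, by the standard bound on Laguerre polynomials [20]. A Landau–Zener crossing with matrix element $\eta$ removes a fraction at most $2\pi|\eta|^2/(g\dot x)$. This is no more than the $p=0$ bound on the rate removes while $gx$ advances by $n^{-3}$.

Assign to each crossing the interval of that length just before it. On this interval $R$ is larger and $\dot x$ smaller, so the bound only grows. For fixed $(\ell,g)$ these intervals are disjoint, lie below threshold, and have $u>0.99$. Summing Eq. (12) over all $\ell$ with $u\ge0.99$ thus includes every resonance.

At $x=1/25$, the logarithm of the $\kappa$-dependent factor in Eq. (12) is

$$G(u)=\ln\kappa+\frac{\pi}{\kappa}+25u\ln\frac{1.172\,\kappa}{u}.$$

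This function falls from $-21.6$ at $u=0.99$ until $u=1.04$. It then rises to its maximum of $-17.7$ near $u=1.36$, and falls thereafter. We use $G<-17.5$. Because $\kappa/u\le1/2$, smaller $x$ brings a further factor of at most $e^{-(1/x-25)/2}$. Finally, $\sum(2\ell+1)^{-3}\le0.256\,x^2$, so

$$\sum_\ell\Gamma_\ell\le1.3\times10^{-12}\,q^2x^2\,e^{-(1/x-25)/2}. \tag{13}$$

Integrating with Eq. (8) from infinite separation bounds the total fractional loss:

$$\int_0^{1/25}\sum_\ell\Gamma_\ell\,\frac{dx}{\dot x}<6\times10^{-4}\left(\frac{0.01}{\alpha}\right)^5. \tag{14}$$

For $\alpha\gtrsim0.01$, the cloud therefore survives whenever

$$\alpha^3\ge25M\Omega. \tag{15}$$

The scalar condition of Ref. [3] is $\alpha^7\ge3M\Omega$. For our targets, Eq. (15) admits couplings about ten times smaller.

*Effects outside the bound.* We only estimate horizon absorption induced by the tide.

- The relativistic spin-flip coupling is of order $\Omega^2/\mu$. Off resonance it removes a fraction of order $\alpha^6(M\Omega_0)^{-2/3}\lesssim10^{-3}$.
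- The tidal $d$-wave admixture has weight of order $x^4$, and its absorption is suppressed by a further $\alpha^4$.
- The density at the companion, relative to that at the host, is of order $\Gamma(1-q)^2(2R)^{2q}e^{-2R}\lesssim10^{-5}$, including Coulomb focusing. The companion then absorbs at most about a percent of the cloud. The pole at $q=1$ is why we require $q\le0.9$.

We have not bounded higher orders in the tidal potential. Our conclusions are insensitive to the prefactor, however. A rate $10^4$ times larger would be offset by replacing 25 with 35 in Eq. (15).

## III. Observation strategy

### A. LISA measurement

Equations (7) and (15) favor nearby binaries of low frequency, so we target the Milky Way. Population models predict from about four [21] to more than a hundred [22] Galactic binary BHs in four years of LISA data.

Our reference binary has $D=8$ kpc, $q=0.8$ and $f_{\rm LISA}=\Omega/\pi=0.3$ mHz. For chirp mass $\mathcal M$ and observing time $T_{\rm LISA}$, the angle-averaged signal-to-noise ratio is [23]

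$$\rho_{\rm LISA}=\frac{8\mathcal M^{5/3}\Omega^{2/3}}{D}\sqrt{\frac{T_{\rm LISA}}{5S_{\rm LISA}}}\approx8\left(\frac{M}{10M_\odot}\right)^{5/3}. \tag{16}$$

We have used $T_{\rm LISA}=4$ yr and $S_{\rm LISA}\approx6.5\times10^{-36}\,{\rm Hz}^{-1}$, which includes confusion noise. Such frequencies are typical. In a steady population the number of binaries above $f$ scales as $f^{-8/3}$, so most detections lie near the lowest detectable frequency.

### B. Ground-based follow-up

We adopt the detection criterion of Refs. [3,24], $h_0\ge h_{\rm thr}$, with

$$h_{\rm thr}=1.7\times10^{-26}\,\frac{\sqrt{S_n}}{4\times10^{-24}\,{\rm Hz}^{-1/2}}\left(\frac{8\,{\rm d}}{T_{\rm drift}}\right)^{1/4}\left(\frac{1\,{\rm yr}}{T_{\rm obs}}\right)^{1/4}. \tag{17}$$

As in Ref. [3], $T_{\rm obs}=1$ yr and the coherence time is $T_{\rm drift}=(2\dot f)^{-1/2}$, which we cap at $T_{\rm obs}$.

The CW frequency $f=\mu/\pi$ drifts at $\dot f=5\alpha^3P/(8\pi M^2)$ [9]. For our targets this is below $10^{-22}$ Hz/s at threshold, so the cap applies. Louder signals drift faster, but $h_{\rm thr}$ grows at most as $h_0^{1/4}$, so they remain detectable. Our signals lie at 30–130 Hz, where we take $\sqrt{S_n}=3\times10^{-25}\,{\rm Hz}^{-1/2}$ for a single CE [25]. This gives $h_{\rm thr}=5\times10^{-28}$.

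## IV. Detectable parameter space

### A. Idealized measurement

Suppose that $M$, $D$ and $\Omega$ are known. Equation (15) sets the lightest boson for which we have shown survival,

$$\mu_-=\left(\frac{25\,\Omega}{M^2}\right)^{1/3}=1.40\times10^{-13}\,{\rm eV}\left(\frac{10M_\odot}{M}\right)^{2/3}\left(\frac{f_{\rm LISA}}{0.3\,{\rm mHz}}\right)^{1/3}. \tag{18}$$

Substituting into Eq. (7), we find that the cloud survives and is detectable if

$$1\le\left(\frac{\mu}{\mu_-}\right)^6\le\frac{T_*}{T+\tau}, \tag{19}$$

where

$$T_*=\frac{1}{2000\,\Omega^2Dh_{\rm thr}}=43\,{\rm Gyr}\left(\frac{0.3\,{\rm mHz}}{f_{\rm LISA}}\right)^2\frac{8\,{\rm kpc}}{D}\;\frac{5\times10^{-28}}{h_{\rm thr}}. \tag{20}$$

These equations are our main result. The limiting age $T_*$ is independent of the BH mass, and for the reference binary it exceeds the age of the Universe.

The history of the system enters only through $T+\tau$, which increases with age and decreases with birth spin. If Eq. (19) holds for an age $T_{\max}$ and spin $\chi_{\min}$, it holds for every younger cloud and every larger spin. Moreover,

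$$\alpha^6(T+\tau)=\alpha^6T+\frac{5M}{128\,\alpha^5(\chi_i-4\alpha)}$$

is convex in $\alpha$. The allowed masses therefore form an interval, which can be verified at its end points. Table I lists examples.

**Table I.** Boson masses, in units of $10^{-15}$ eV, that are detectable in the reference binary for all histories in the stated range, once the cloud has formed. End points are rounded inward.

| $M/M_\odot$ | $\rho_{\rm LISA}$ | $T\le13.8$ Gyr, $\chi_i\ge0.1$ | $T\le1$ Gyr, $\chi_i\ge0.15$ |
|---|---|---|---|
| 10 | 8 | 141–167 | 141–262 |
| 15 | 16 | 108–129 | 108–200 |
| 20 | 25 | 89–106 | 89–165 |
| 30 | 50 | 68–81 | 68–126 |

For instance, take the first row with $\chi_i=0.1$. At $\mu_-$ we have $\alpha=0.0105$ and $\tau=6.1$ Gyr, so $T+\tau\le20$ Gyr. At $1.19\,\mu_-$ we have $\tau=1.0$ Gyr, so $1.19^6(T+\tau)\le42.2$ Gyr. Both are below $T_*$.

### B. Measurement uncertainties

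A detection does not require the masses, since CE can search over CW frequency and projected orbital radius. An exclusion does require them. Suppose that $M$ is known to lie in $[M_a,M_b]$, and evaluate $T_*$ at the largest allowed distance. Neglecting $\tau$, both edges of the window scale as $M^{-2/3}$. Some boson masses then belong to every allowed window if

$$M_b/M_a<(T_*/T_{\max})^{1/4}. \tag{21}$$

For the reference binary the right side is 1.33 at 13.8 Gyr and 2.6 at 1 Gyr. The errors assumed in Ref. [3], 10% in mass and 20% in distance, narrowly satisfy the stricter condition. Galactic binaries chirp slowly, however, and many will not be measured this well [21]. Those will allow detection but not exclusion.

The upper edge depends only on the sixth root of the sensitivity. A year-long coherent search may be too costly, but 8-day segments over four years still give $T_*=24$ Gyr. An edge-on orientation reduces $T_*$ by a factor of about $\sqrt8$ relative to a face-on one.

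### C. Detection horizon

At $\mu=\mu_-$, the CE horizon is

$$D_{\rm CE}=350\,{\rm kpc}\;\frac{1\,{\rm Gyr}}{T+\tau}\left(\frac{0.3\,{\rm mHz}}{f_{\rm LISA}}\right)^2. \tag{22}$$

For $T+\tau\approx14$ Gyr this is 25 kpc, which covers the Galactic disk. The multiband horizon is the smaller of $D_{\rm CE}$ and the LISA range. At 8 kpc, $T_*$ exceeds 13.8 Gyr for $f_{\rm LISA}<0.53$ mHz. This includes about three quarters of a steady population above 0.3 mHz.

Proximity alone does not explain the gain. Applied to our reference binaries, the scalar amplitude, lifetime and resonance condition of Ref. [3] give limiting ages of only 0.1–0.2 Gyr, even before self-gravity is included. Equation (20) improves on this by a factor of about 200 or more. The gain persists outside the Galaxy. For the $50M_\odot$ host of Ref. [3], at 400 Mpc and 5.8 mHz, we find about 2 kyr, compared with the ages of 10 and 30 yr charted there.

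## V. Interpretation

A detection would give $\mu$ from the CW frequency. Doppler modulation at the period measured by LISA would tie the signal to the binary. If the chirp mass is also measured, the modulation depth gives the component masses. Equation (7) then gives $T+\tau$, which for an old cloud is the age of the BH.

A null result for a well-measured binary would exclude the vector masses in Eq. (19) unless the host was born with $\chi_i<0.1$. No estimate of the age, spin distribution or number of BHs is needed. Some condition on spin is unavoidable, because the $|1011\rangle$ cloud does not form below $\chi_i=4\alpha$, which is 0.04–0.07 in these windows.

These boson masses are already disfavored by other methods. The Cygnus X-1 search excludes $85$–$159\times10^{-15}$ eV for $\chi_i>0.5$, using an estimate of that system's age [15]. All-sky searches exclude nearly a decade around $10^{-13}$ eV, given a model of $10^8$ Galactic BHs [7]. The multiband search thus offers a test under different assumptions, rather than access to new masses. Equation (6) also applies to those searches at small $\alpha$.

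Our main astrophysical restriction is to circular, aligned binaries evolving in vacuum. Many Galactic binaries will retain some eccentricity [22], which adds tidal harmonics that Eq. (14) does not cover. We also make no claim that scalar clouds can be detected at these ages.

## VI. Conclusion

We have extended multiband boson searches from clouds tens of kyr old to clouds as old as the Universe. The extension rests on the weak-coupling luminosity of the vector ground state, Eq. (6), and on a bound on its cumulative tidal loss, Eq. (14). Together they give a closed-form detection window, Eq. (19). For circular, aligned Galactic binaries at the frequencies where LISA should find most of them, this window stays open for any age above 0.1 Myr and any birth spin above about 0.1.

## Appendix: Luminosity at next-to-leading order

We use Schwarzschild coordinates and set $\mu=1$, so that $M=\alpha$. Let $w=1-2M/r$ and $Y=\mathbf e\cdot\hat{\mathbf r}$. Write

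$$A=e^{-it}\,(iaY\,dt+bY\,dr+c\,dY),\qquad\beta=c'-b.$$

The Proca equations are

$$a'+\frac{2Mb}{r}+\frac{2w\beta}{r^2}=0,\qquad a+\frac{2Mc}{r}+w(w\beta)'=0,\qquad\frac{r^2a}{w}=(r^2wb)'-2c.$$

With $\lambda=-\frac{10}{3}\ln r$, the solution matching Eq. (2) is

$$\begin{aligned}a&=-M+2M^2r,\\ b&=1-Mr+M^2\left(\tfrac35r^2-\tfrac43+\lambda\right),\\ c&=r-M-Mr^2+M^2\left(\tfrac15r^3+\lambda r\right).\end{aligned}$$

At order $M^2$, the binding energy and the homogeneous solutions add only smooth flat-space solutions, which do not radiate.

By reciprocity, the emitted amplitude is proportional to the overlap of the stress tensor with the regular, even-parity $\ell=2$ vacuum wave of frequency 2. In Regge–Wheeler gauge [26], that wave is $Y^{*2}e^{2it}$ times

$$h_{tt}=wH,\qquad h_{rr}=H/w,\qquad h_{tr}=2iU/w,\qquad h_{AB}=Kg_{AB}.$$

Dropping the angular factor $\int|Y|^4=8\pi/15$, the overlap is

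$$\begin{aligned}\mathcal A=\int r^2dr\,\Big\{&H\Big[\frac{(c+a)^2}{wr^2}-\frac{w\beta^2}{r^2}+wb^2-\frac{a^2}{w}\Big]+\frac{4U}{w}\Big[\frac{(c+a)\beta}{r^2}+ab\Big]\\&-K\Big[(b+a')^2+wb^2+\frac{a^2}{w}\Big]\Big\}.\end{aligned}$$

The exponential decay of the cloud removes boundary terms at infinity, so the expanded integrals are Abel summed.

With $\Delta=H-K$, the vacuum equations include

$$U'=\Delta+2K,\qquad K'=\frac{\Delta}{r}+\frac{MK+3U}{wr^2}.$$

They give $(6r^2U-4r^3K)'=2r^2\Delta-4M(rK+6U)/w$, which eliminates the zeroth-order integrand $2r^2\Delta$. Thus $\mathcal A=\int(MJ_1+M^2J_2)\,dr$, where

$$\begin{aligned}J_1&=-4(r+r^3)\Delta+2rK+(24-8r^2)U,\\ J_2&=\left(\tfrac{18}{5}r^4+\tfrac{10}{3}r^2+4\lambda r^2\right)\Delta+\left(8-\tfrac13r^2-\tfrac45r^4\right)K+\left(16r^3-16r+\tfrac{48}{r}\right)U.\end{aligned}$$

The wave is now needed only to first order in $M$. In terms of the Zerilli function $Z=(1+M/r)y$ [26],

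$$K=wZ'+\Big(\frac3r-\frac{3M}{2r^2}\Big)Z,\qquad U=rwZ'+\Big(1-\frac{9M}{2r}\Big)Z,$$

$$y''+\Big(4+\frac{16M}{r}-\frac{6}{r^2}+\frac{2M}{r^3}\Big)y=0.$$

Integration by parts gives

$$\mathcal A=M\!\int(4+32r^2+16r^4)\,y\,dr+M^2\!\int\Big(-\frac{17}{r}+\frac{245}{3}r+\frac{160}{3}r^3\ln r+\dots\Big)y\,dr,$$

where the dots are multiples of $r^3$ and $r^5$.

Normalize the $r^3$ coefficient of $y$ to $8/15$, so that $y=2rj_2(2r)$ when $M=0$. Define $m_n=\int r^ny\,dr$, taking finite parts at the origin. At $M=0$,

$$m_n=\frac{\sqrt\pi}{2}\,\frac{\Gamma(2+n/2)}{\Gamma(3/2-n/2)}.$$

In particular $m_{-5}=-\pi/6$, $m_{-3}=m_{-1}=\pi/4$, $m_1=3\pi/8$, $m_3=m_5=0$, and $\partial_nm_n|_{n=3}=-15\pi/32$. The second integral in $\mathcal A$ is therefore $11\pi/8$.

For even $n\ge-2$, the equation for $y$ implies

$$4m_n+(n-3)(n+2)m_{n-2}+16Mm_{n-1}+2Mm_{n-3}=\tfrac83\,\delta_{n,-2}.$$

Solving upward gives

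$$m_{-2}=\tfrac23-\tfrac{11}{12}\pi M,\quad m_0=1-\tfrac52\pi M,\quad m_2=1-\tfrac{33}{8}\pi M,\quad m_4=-\tfrac32+6\pi M.$$

The first integral is thus $12-46\pi M$. Normalizing the wave at infinity supplies the Coulomb factor $1+2\pi M$. At this order the $r^{-3}$ term changes only the phase. Altogether,

$$\mathcal A=12M\left(1-\frac{55\pi}{32}M+\dots\right).$$

To compare with Sec. II B, note that the flat wave has $h_{tt}=\frac{16}{5}r^2Y^{*2}$ near the origin. In TT gauge this is $h_{ij}(0)=-\frac85e_i^*e_j^*$. A source $s(r)S^{(0)}_{ij}$ then gives $\mathcal A=-24\int r^2s\,j_0(2r)\,dr$. For $s=2\Phi$ this equals $12M$, confirming Eq. (5). Squaring the correction gives Eq. (6).

## References

[1] A. Arvanitaki and S. Dubovsky, Phys. Rev. D **83**, 044026 (2011).

[2] M. Baryakhtar, R. Lasenby and M. Teo, arXiv:1704.05081.

[3] K. K. Y. Ng, M. Isi, C.-J. Haster and S. Vitale, arXiv:2007.12793.

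[4] D. Baumann, H. S. Chia and R. A. Porto, arXiv:1804.03208.

[5] M. Bošković, L. Gathercole, T. F. M. Spieksma and S. J. Witte, arXiv:2611.26541.

[6] Z. Zhong, C. Yuan and X.-H. Ge, arXiv:2611.41497.

[7] M. Baryakhtar, E. Henry and C. Mondino, arXiv:2612.27354. Their $c_{\rm gw,1}$ is our $C/2$.

[8] Z.-H. Lyu, R.-G. Cai and S.-J. Wang, arXiv:2612.37309.

[9] N. Siemonsen and W. E. East, arXiv:1910.09476; N. Siemonsen, T. May and W. E. East, arXiv:2211.03845.

[10] D. Baumann, H. S. Chia, R. A. Porto and J. Stout, arXiv:1912.04932.

[11] D. Baumann, G. Bertone, J. Stout and G. M. Tomaselli, arXiv:2112.14777.

[12] Y. Cao *et al.*, arXiv:2411.17247.

[13] G. M. Tomaselli, T. F. M. Spieksma and G. Bertone, arXiv:2403.03147.

[14] M. Bošković, R. A. Porto and M. Koschnitzke, arXiv:2512.17887.

[15] LIGO–Virgo–KAGRA Collaboration, arXiv:2509.07352.

[16] T. M. Tauris, Phys. Rev. Lett. **121**, 131105 (2018).

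[17] S.-T. Peng, A. Chen, S.-Y. Pu and J. Zhang, arXiv:2611.20004.

[18] D. Baumann, H. S. Chia, J. Stout and L. ter Haar, arXiv:1908.10370.

[19] S. Weinberg, *Gravitation and Cosmology* (Wiley, 1972), Sec. 10.4.

[20] NIST Digital Library of Mathematical Functions, Sec. 18.14: $e^{-z/2}|L_n^{(a)}(z)|\le L_n^{(a)}(0)$ for $z,a\ge0$.

[21] A. Sesana, A. Lamberts and A. Petiteau, arXiv:1912.07627.

[22] T. Wagg *et al.*, arXiv:2111.13704.

[23] T. Robson, N. J. Cornish and C. Liu, arXiv:1803.01944.

[24] M. Isi, L. Sun, R. Brito and A. Melatos, arXiv:1810.03812.

[25] M. Evans *et al.*, arXiv:2109.09882.

[26] T. Regge and J. A. Wheeler, Phys. Rev. **108**, 1063 (1957); F. J. Zerilli, Phys. Rev. Lett. **24**, 737 (1970).
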